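\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\dv}{div}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{example*}{Example}
\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}

\title{Counting higher order bottlenecks\\ of algebraic manifolds}
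\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
The weak feature size of an algebraic manifold can be computed from its algebraic $k$-bottlenecks, which are known to be finite in number for generic complete intersections without quadratic equations. We remove this restriction and count the solutions. For every dimension and every order $k$ we give a closed-form upper bound in terms of polar degrees, and show that it is asymptotically attained by generic complete intersections. For large degrees the exact count is a polynomial in the degrees, and the bound gives its $n$ highest homogeneous parts, where $n$ is the ambient dimension. For complete intersection curves and for quadric hypersurfaces we obtain the exact count in closed form.
\end{abstract}

\section{Introduction}

Algorithms that recover the topology of a shape from a finite sample need to know how dense the sample should be. A standard answer is given by the weak feature size, the smallest positive critical value of the distance function to the shape \cite{CL}. For an algebraic manifold $X$, Di Rocco, Edwards, Eklund, G\"afvert and Hauenstein \cite{DEEGH} compute it by solving one polynomial system over $\CC$ for each $k=2,\dots,n+1$. A solution is a simplex with $k$ vertices on $X\subset\CC^n$ whose circumscribed sphere, centered in the span of the simplex, is tangent to $X$ at every vertex. The centers are the \emph{algebraic $k$-bottlenecks}, and they include the critical points of the distance function to the real part of $X$.

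We write $N_k(X)$ for the number of these simplices. By \cite[Thm.~4.14]{DEEGH}, it is finite for a generic complete intersection in which no equation has degree two. Finding sharp upper bounds is posed there as an open problem.

\begin{example*}
A general quadric surface in $\CC^3$ is not covered by that theorem. It has $N_2=3$, from its three axes, and $N_3=0$. It also has six nonreal tetrahedra, so $N_4=6$ (Proposition~\ref{prop:quadric}).
\end{example*}

Section~\ref{sec:finite} shows that no hypothesis on the equations is needed.

\begin{theorem*}[\ref{thm:finite}]
After a general projective transformation, any algebraic manifold has finitely many bottleneck simplices, and all are nonsingular solutions. In particular this holds for generic complete intersections of every degree pattern.
\end{theorem*}

Our main results concern the value of $N_k$. Let $\delta_0,\dots,\delta_{n-1}$ be the polar degrees of $X$. Put
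\[
A_j^\infty=2(1+u+\dots+u^{j-1})(1-u^{n-j}),\qquad A_j=A_j^\infty+u^j(1-u^{n-j}),
\]
with $A_0^\infty=0$, and let $A_X=\sum_j\delta_jA_j$ and $A_X^\infty=\sum_j\delta_jA_j^\infty$. Define
\begin{equation}\label{eq:P}
P_k(X)=[u^{n+1-k}]\ \frac{(A_X)^k-\frac12(1+u)(A_X^\infty)^k}{1-u},
\end{equation}
where brackets extract a coefficient. Sections~\ref{sec:polar} and~\ref{sec:ci} prove the following.

\begin{theorem*}[\ref{thm:polar}, \ref{thm:ci}]
Any algebraic manifold $X$ has at most $P_k(X)/k!$ isolated bottleneck simplices with $k$ vertices. For a generic complete intersection of degrees $d_1,\dots,d_c\ge2$,
\[
k!\,N_k=\delta_0^k\,\bigl(1+O(1/\max d_\nu)\bigr).
\]
If all $d_\nu\ge 2k-1$, then $N_k$ is a polynomial of degree $nk$ in $d_1,\dots,d_c$, and
\[
k!\,N_k=P_k-O(\delta_0^{k-1}).
\]
The implied constants depend only on $n$ and $k$.
\end{theorem*}

Section~\ref{sec:exact} settles the case of curves, where the count for $k=2$ is known \cite{DEW}.

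\begin{theorem*}[\ref{thm:curves}]
Let $C\subset\CC^n$ be a generic complete intersection curve with all $d_\nu\ge2$, of degree $e$ and genus $g$. For $3\le k\le n+1$,
\begin{equation}\label{eq:curves}
N_k(C)=[y^ku^{n+1-k}]\ \frac{(1+2y+2uy)^g\,(1+uy)^{e-k-2g+1}}{(1-u)\,(1-2y)^{2e-2k+1}}-2^{\min(k,n)}\binom ek .
\end{equation}
\end{theorem*}

For $k\ge3$ and $\dim X\ge2$ we do not obtain a closed form for the lower order terms, except for quadric hypersurfaces. Examples are collected in Section~\ref{sec:examples}.

\subsection{Related work}

Most earlier counts concern $k=2$. Eklund \cite{Ek} studied bottlenecks between two varieties. Di Rocco, Eklund and Weinstein \cite{DEW} expressed $N_2$ through polar classes, and Di Rocco, Eklund and G\"afvert \cite{DEG} proved generic finiteness for $k=2$. For higher orders, Guidolin, Lerario, Ren and Scolamiero \cite{GLRS} proved that the distance function to a generic real hypersurface of degree $d\ge4$ has nondegenerate critical points, with $O(d^{nk})$ of order $k$ and an unspecified constant. Arnal, Cohen-Steiner and Divol \cite{ACD} proved finiteness and nondegeneracy for generic smooth embeddings. To our knowledge, no formula for $N_k$ with $k\ge3$ has appeared.

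Several classical ideas enter the proofs. The tangent space argument in Section~\ref{sec:finite} is the one used for Terracini's lemma and for Severi varieties. The reduction to linear spaces in Section~\ref{sec:polar} follows the theory of contacts of Chasles and Schubert \cite{FKM}, and our compactification is modeled on complete quadrics. Complete conics were used to count circles tangent to three conics in \cite{ET,BLOS}. Closing up unions of double points in a Hilbert scheme is G\"ottsche's method for nodal curves \cite{Go}. For $k=n+1$, the first term of \eqref{eq:curves} is de Jonqui\`eres' formula \cite[VIII.5]{ACGH}.

\section{Background and Preliminaries}\label{sec:background}

We work over $\CC$, with $n\ge2$ and $2\le k\le n+1$. We write $|x|^2=x\cdot x$ for the standard quadratic form on $\CC^n=\PP^n\setminus H_\infty$, where $H_\infty=\{x_0=0\}$. A \emph{manifold} is a smooth, equidimensional, locally closed subvariety of $\PP^n$ of dimension less than $n$.

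\subsection{Bottlenecks and spheres}

\begin{definition}
For manifolds $X_1,\dots,X_k$, consider affinely independent points $x_i\in X_i\cap\CC^n$ and nonzero scalars $t_i$ with $\sum t_i=1$. Put $z=\sum t_ix_i$ and $v_i=x_i-z$. The scheme $B(X_1,\dots,X_k)$ is defined by
\[
|v_1|^2=\dots=|v_k|^2=:r,\qquad v_i\perp T_{x_i}X_i .
\]
We write $B_k(X)=B(X,\dots,X)$. An orbit of the symmetric group on $B_k(X)$ is a \emph{bottleneck simplex}, and $N_k(X)$ is the number of orbits.
\end{definition}

The set $B_k(X)$ is denoted $B_k(F)\setminus\Gamma_k$ in \cite{DEEGH}. Different simplices can share a center, so $N_k$ is an upper bound for the number of centers. The scheme $B(X_1,\dots,X_k)$ is the critical scheme of $\Phi=\sum t_i|x_i-z|^2$, and $\Phi=r$ on it. A point is thus isolated and reduced exactly when the Hessian of $\Phi$ is invertible there.

These notions depend only on the \emph{Euclidean structure}, that is, on the hyperplane $H_\infty$ and the smooth quadric $|x|^2=0$ in it. Let $\PP^M$ be the space of quadrics in $\PP^n$, so $M=n(n+3)/2$. Euclidean structures form a $\mathrm{PGL}_{n+1}$-homogeneous variety $\cE$ of dimension $M-1$. We say $X$ is in \emph{general position} if it has been moved by a general projective transformation. Equivalently, $X$ is fixed and the Euclidean structure is general. The space of complete intersections of given degrees is invariant under $\mathrm{PGL}_{n+1}$. Hence a constructible property that holds for each smooth member in general position holds for the generic member.

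\subsection{Polar degrees and transversality}

Let $F$ be the variety of pairs consisting of a point and a hyperplane through it. The conormal variety $\Lambda(X)\subset F$ of $\overline X$ has dimension $n-1$. Its class is
\begin{equation}\label{eq:conormal}
[\Lambda(X)]=\sum_j\delta_j(X)\,[\Lambda(L^j)],
\end{equation}
where $L^j$ is a linear space of dimension $j$ and the $\delta_j$ are the \emph{polar degrees} \cite{FKM}. For a smooth complete intersection of dimension $m$ and degree $e=d_1\cdots d_c$, one has $\delta_j=e\,\eta_{m-j}(d_1-1,\dots,d_c-1)$. Here $\eta_l$ is the complete homogeneous symmetric polynomial of degree $l$.

We use Kleiman's theorem \cite{Kl}: in a homogeneous variety, a general translate of a smooth subvariety is transverse to any given morphism from a smooth variety. Our reference for intersection theory is \cite{Fu}.

For a closed subscheme $Y\subset\PP^n$, let $h_Y(d)$ be the number of conditions it imposes on forms of degree $d$. Call $Y$ \emph{independent} if it is finite of length $h_Y(1)$. A Hilbert function increases strictly until it reaches the length. Hence $h_Y(2)>h_Y(1)$ unless $Y$ is independent, and in particular
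\begin{equation}\label{eq:hilb}
h_Y(2)\ge l+1\quad\text{if $Y$ strictly contains an independent scheme of length $l$.}
\end{equation}

\section{Finiteness of bottlenecks}\label{sec:finite}

\begin{theorem}\label{thm:finite}
If $X$ is a manifold in general position, then $B_k(X)$ is finite and reduced. Each of its spheres has $r\neq0$ and is tangent to $X$ only at the $k$ vertices. The same holds for a generic complete intersection of any degree pattern.
\end{theorem}

The idea is to choose the sphere first and the Euclidean structure afterwards. We begin by excluding spheres of radius zero.

\begin{lemma}\label{lem:radius}
Fix $X_1,\dots,X_k$ and $H_\infty$. For a general quadratic form $q$ in place of $|x|^2$, the function $r$ has no zero on $B(X_1,\dots,X_k)$.
\end{lemma}

\begin{proof}
Suppose that a family of solutions with $r=0$ dominates the space of forms. At a general point of the family, every variation $\dot q$ lifts to a tangent vector. Since $r$ is a critical value of $\Phi$, we get $0=\dot r=\sum t_i\dot q(v_i)$. Hence $\sum t_iv_i\otimes v_i=0$.

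The only linear relation among the $v_i$ is $\sum t_iv_i=0$. So some linear form $\ell$ has $t_1\ell(v_1)=1$, $t_2\ell(v_2)=-1$ and $\ell(v_i)=0$ for $i>2$. Contracting with $\ell$ gives $v_1=v_2$, a contradiction.
\end{proof}

A sphere with $r\ne0$ is a smooth quadric $s$, and its center is the pole of $H_\infty$. Conversely, a smooth quadric $s$ and a point $z\notin s$ determine a unique Euclidean structure in which $s$ is a sphere with center $z$. It consists of the polar hyperplane of $z$ and its intersection with $s$.

Let $\cI$ be the scheme of tuples $(s,x_1,\dots,x_k,z)$ in which $s$ is a smooth quadric, the $x_i\in X$ are independent singular points of $s|_X$, and $z\in\langle x_1,\dots,x_k\rangle\setminus s$. We obtain a morphism $\cI\to\cE$ that depends only on $(s,z)$. The part of $B_k(X)$ with $r\ne0$ is an open subscheme of a fiber. Call a point of $\cI$ \emph{good} if $s|_X$ has a nondegenerate Hessian at each $x_i$ and no other singular point.

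\begin{lemma}\label{lem:good}
The pairs $(s,z)$ arising from points of $\cI$ that are not good form a set of dimension at most $M-2$.
\end{lemma}

\begin{proof}
Take an irreducible family of such points. Let $S\subset\PP^M$ be the closure of its image, let $s\in S$ be general, and let $Y$ be the reduced singular locus of $s|_X$. By generic smoothness, a tangent vector $\dot s\in T_sS$ lifts to a motion $\dot y$ of each point $y$ in a dense subset of $Y$. Differentiating $s(y)=0$ and $\nabla s(y)=0$ in local coordinates on $X$ gives
\[
\dot s(y)=0,\qquad \nabla\dot s(y)+\mathrm{Hess}_y(s|_X)\,\dot y=0 .
\]

If $Y$ is infinite, the first equation gives $\dim S\le M-h_{\overline Y}(2)$. The point $z$ lies in the span of $Y$, which has dimension $h_{\overline Y}(1)-1$. Since $h_{\overline Y}(2)>h_{\overline Y}(1)$, the claim follows.

If $Y$ is finite, then for given $s$ the point $z$ moves in dimension at most $k-1$. Either $Y$ has a further point, or some Hessian has a kernel vector $w\neq 0$, and then $\nabla\dot s(x_i)\cdot w=0$. In both cases every $\dot s$ vanishes on a fixed scheme strictly containing $\{x_1,\dots,x_k\}$. By \eqref{eq:hilb}, $\dim S\le M-k-1$.
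\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Since $\dim\cE=M-1$, a general fiber of $\cI\to\cE$ contains only good points. Near a good point, the equations $\nabla(s|_X)(x_i)=0$ determine the $x_i$ as functions of $s$. The remaining equations $s(x_i)=0$ have the independent differentials $\dot s\mapsto\dot s(x_i)$. So $\cI$ is smooth there, of dimension $(M-k)+(k-1)=M-1$. By generic smoothness the general fiber is finite and reduced. Lemma~\ref{lem:radius} shows that there are no other solutions.
\end{proof}

\section{A bound in terms of polar degrees}\label{sec:polar}

\begin{theorem}\label{thm:polar}
If $X_1,\dots,X_k$ are moved by independent general projective transformations, then $B(X_1,\dots,X_k)$ is reduced and its number of points is
\begin{equation}\label{eq:multi}
[u^{n+1-k}]\ \frac{\prod_iA_{X_i}-\frac12(1+u)\prod_iA^\infty_{X_i}}{1-u}.
\end{equation}
For any manifold $X$ in any position, the isolated points of $B_k(X)$ have total multiplicity at most $P_k(X)$.
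\end{theorem}

Let $\cB$ be the set of $(z,v,t,r)$ with the $v_i$ affinely independent, $t_i\neq0$, $r\ne0$, and
\[
\textstyle\sum t_i=1,\qquad\sum t_iv_i=0,\qquad |v_i|^2=r .
\]

\begin{lemma}\label{lem:multilinear}
The variety $\cB$ is smooth of dimension $nk$. For independent general translates, $B(X_1,\dots,X_k)$ is finite and reduced, and its cardinality is multilinear in the classes $[\Lambda(X_i)]$.
\end{lemma}

\begin{proof}
A relation among the differentials of the equations, with coefficients $b$, $w$, $a_i$, gives $w\cdot v_i+b=0$ and $t_iw+2a_iv_i=0$. Summing the first against $t_i$ gives $b=0$. Pairing the second with $v_i$ then gives $a_ir=0$. So the relation is trivial, and $\cB$ is smooth of dimension $nk$.

Map $\cB$ to $F^k$ by the points $x_i=z+v_i$ and the hyperplanes $x_i+v_i^\perp$. By Lemma~\ref{lem:radius}, $B(X_1,\dots,X_k)$ is the preimage of the product of the conormal bundles, which has codimension $nk$. Now apply Kleiman's theorem to a compactification of this map.
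\end{proof}

It remains to treat general affine subspaces, for which we compactify the space of spheres.

\subsection{Complete spheres}

Write a sphere as $\alpha\epsilon^2|x|^2-2\epsilon\,\beta\cdot x+\gamma=0$. Its center is $\beta/(\alpha\epsilon)$, and $r=\Delta/(\alpha\epsilon)^2$ with $\Delta=|\beta|^2-\alpha\gamma$. Let
\[
\Sph=\{(\alpha,\beta,\gamma,\epsilon)\in\CC^{n+3}:(\alpha,\beta)\ne0,\ (\gamma,\epsilon)\ne0\}/(\CC^*)^2,
\]
where $\alpha,\beta,\gamma,\epsilon$ have weights $a,\ b,\ 2b-a,\ b-a$ for a basis $a,b$ of characters. This is a complete toric orbifold, a weighted blow-up of $\PP^{n+1}$ at one point. We use rational coefficients and regard $a,b$ as divisor classes. They satisfy $ab^n=0$, $(b-a)(2b-a)=0$ and $\int b^n(2b-a)=1$. Hence every form $\phi$ of degree $n+1$ has
\begin{equation}\label{eq:integral}
\int_\Sph\phi(a,b)=\phi(1,1)-\tfrac12\phi(2,1).
\end{equation}
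The bundle $\cU=\cO(a)\oplus\cO(b)^n$ has the nowhere vanishing section $\zeta=(\alpha,\beta)$. Put $\cV=\cU/\cO\zeta$.

Let $L=p+T$ be an affine subspace of dimension $j<n$, with $\CC^n=T\oplus T^\perp$ and $p\in T^\perp$. Decompose $\beta=\beta_T+\beta_\perp$ and put
\[
\beta'=\beta_\perp-\alpha\epsilon p,\qquad\gamma'=\gamma-2\epsilon\,\beta\cdot p+\alpha\epsilon^2|p|^2 .
\]
Then $\Delta=|\beta'|^2+|\beta_T|^2-\alpha\gamma'$. So a sphere with $\alpha\epsilon\neq0$ is tangent to $L$ exactly when $|\beta_T|^2=\alpha\gamma'$.

Blow up $\Sph$ along the disjoint smooth loci $\{\alpha=\beta_T=0\}$ and $\{\beta'=0\}$. Let $E'=\{\lambda=0\}$ and $E''=\{y=0\}$ be the exceptional divisors. Then
\[
(\alpha,\beta_T)=\lambda(\xi_0,\xi),\qquad\beta'=yw,
\]
where $(\xi_0,\xi)$ and $w$ never vanish. Define a divisor of class $2b-E'$ by
\[
\cT_L:\quad\lambda|\xi|^2=\xi_0\gamma' .
\]
On it, $\Delta=y^2|w|^2$.

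With $\hat x=(\xi_0,\xi_0\epsilon p+\xi)$ we have $\zeta=\lambda\hat x+y\,(0,w)$. The vectors $\hat x$ and $(0,w)$ span a subbundle $\cO(E')\oplus\cO(E'')$ of $\cU$. Its image in $\cV$ is a line subbundle $\cL$ with $c_1(\cL)=E'+E''$. Geometrically, $\cL$ is the line through the center normal to $L$.

For $L_1,\dots,L_k$, let $\cF$ be the fiber product of the $\cT_{L_i}$ over $\Sph$. It carries line bundles $\cL_1,\dots,\cL_k\subset\cV$.

\begin{lemma}\label{lem:boundary}
For general $L_1,\dots,L_k$, the lines $\cL_i$ are linearly independent at every point of $\cF$ with $\alpha\epsilon\Delta=0$.
\end{lemma}

\begin{proof}
General subspaces are images of fixed ones under general rigid motions. Suppose that rigid motions act transitively on a variety $O$, and that finitely many subvarieties of $O$ are attached equivariantly to each $L$. By Kleiman's theorem, the smooth strata of the subvarieties attached to $L_1,\dots,L_k$ meet transversally. Hence conormal lines to them at a common point are independent. In all cases but (iii), we exhibit $\cL$ as such a conormal line.

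First let $\alpha\neq0$ and scale so that $\alpha=1$. Then $\lambda\ne0$, and $\cV=\CC^n$ with $\cL=\CC w$.

(i) Let $\epsilon=1$ and $\Delta=0$. Take $O=\CC^n\ni\beta$. Then $w$ is conormal to $L$ if $y=0$, and to $\{|\beta'|^2=0\}$ otherwise.

(ii) Let $\epsilon=0$, $\gamma=1$ and $\Delta=0$. Take $O=\{|\beta|^2=1\}$. Its cotangent space $\beta^\perp$ contains $w$, because $\beta\cdot w=y|w|^2=0$. Then $w$ is conormal to $\{\beta_\perp=0\}$ if $y=0$, and to $\{|\beta_\perp|^2=0\}$ otherwise.

(iii) Let $\epsilon=0$, $\gamma=1$ and $\Delta\ne0$. Then $|\beta_{T_i}|^2=1$, and $\cL_i$ is spanned by $\beta-\beta_{T_i}$, whose product with $\beta$ is $\Delta$. A relation $\sum\tau_i(\beta-\beta_{T_i})=0$ therefore gives $\sum\tau_i=0$ and $\sum\tau_i\beta_{T_i}=0$. The function $T\mapsto|\beta_T|^2$ has nonzero derivative when $\beta_T\ne0\ne\beta_\perp$. By Sard's theorem, the hypersurfaces $|\beta_{T_i}|^2=1$ meet transversally in $\{\Delta\ne0\}$. Their normals are the $\beta_{T_i}$, so $\tau=0$.

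Now let $\alpha=0$. Then $\lambda\xi_0=0$, so $\lambda|\xi|^2=\xi_0\gamma'=0$. If $\epsilon=0$, then $\gamma'\ne0$, so $\xi_0=0$ for every $L_i$. In that case neither the equations nor the $\cL_i$ involve $\gamma$ or $\epsilon$. We may therefore assume $\epsilon=1$.

Let $\Pi$ be the hyperplane $2\beta\cdot x=\gamma$. Its cone $\hat\Pi\subset\CC^{n+1}$ is the cotangent space at $\Pi$ of the dual projective space, and it contains $\hat x$. The covector $\hat x$ is conormal to $\{\Pi\supset L\}$ if $\xi_0\ne0$, to $\{\beta_T=0\}$ if $\xi_0=\lambda=0$, and to $\{|\beta_T|^2=0\}$ if $\lambda\ne0$.

(iv) Let $|\beta|^2\ne0$, and let $O$ consist of all such hyperplanes. Then $\hat\Pi\cong\cV$ and $y\ne0$, so $\hat x$ spans $\cL$.

(v) Let $|\beta|^2=0$, and let $O$ be the component through $\Pi$ of the variety of such hyperplanes. Its cotangent space is $\hat\Pi/\CC\zeta\subset\cV$. If $y\ne0$, then $\hat x$ spans $\cL$. If $y=0$, then $\cL$ is spanned by $(0,w)$, which is conormal to $\{\beta_\perp=0\}$.
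\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polar}]
Let $L_1,\dots,L_k$ be general of dimensions $j_1,\dots,j_k$. On the bundle $\PP(\bigoplus\cL_i)$ over $\cF$, summation defines a section of $\cV(1)$. Its zeros are the linear relations among the $\cL_i$. By Lemma~\ref{lem:boundary} they lie over spheres with finite nonzero radius, where they are the relations $\sum t_iv_i=0$.

The tangency hypersurfaces $r=|v_i(z)|^2$ in $(z,r)$-space meet transversally where $r\neq 0$, by Sard's theorem applied to translations of the $L_i$. This says that the $x_i$ are affinely independent, so we can normalize $\sum t_i=1$. If some $t_i$ vanished, the sphere would be one of the finitely many belonging to a smaller collection of at least two subspaces. A general $L_i$ is tangent to none of those. Thus the zero scheme is $B(L_1,\dots,L_k)$, which is finite and reduced.

We compute its degree by capping $c_n(\cV(1))$ with the pullback of $\prod\cT_{L_i}$ along the diagonal of $\Sph$. Pushing forward to $\Sph$ gives
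\[
\int_\Sph(1+a)(1+b)^n\prod_i\psi_{j_i},\qquad\psi_j=\pi_*\frac{2b-E'}{1+E'+E''},
\]
where $\pi$ is the blow-up. Put $u=b/(1+b)$. The Segre classes of the two centers are
\[
\pi_*\frac{E'}{1+E'}=\frac{a}{1+a}\,u^j,\qquad\pi_*\frac{E''}{1+E''}=u^{n-j}.
\]
Since $E'E''=0$, we get
\[
\psi_j=2b(1-u^{n-j})-\frac{a(1+2b)}{1+a}\,u^j .
\]
Modulo $u^{n+1}$, this equals $uA_j$ for $a=b$ and $uA_j^\infty$ for $a=2b$. Terms of order $u^{n+1}$ do not matter, because $k\ge2$ and each $\psi_j$ is divisible by $u$. Also $1+2b=(1+b)(1+u)$, and every power series $G$ satisfies
\[
[b^{n+1}]\,(1+b)^{n+1}G(u)=[u^{n+1}]\,\frac{G(u)}{1-u}.
\]
So \eqref{eq:integral} gives \eqref{eq:multi} for linear spaces. The general case follows from Lemma~\ref{lem:multilinear} and \eqref{eq:conormal}.

Finally, $B_k(X)$ is locally defined by a square system on a smooth variety. When the $k$ copies of $X$ are moved slightly and generally, an isolated point of multiplicity $\mu$ splits into $\mu$ solutions. This proves the bound.
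\end{proof}

\section{Generic complete intersections}\label{sec:ci}

Let $X$ be a generic complete intersection of degrees $d_1,\dots,d_c\ge2$. A linear equation would only lower $n$. Put $m=n-c$, $e=\prod d_\nu$ and $d=\max d_\nu$. Then $\delta_0$ is comparable to $ed^m$, and $\delta_j\le\delta_0/(d-1)$ for $j\ge1$. All implied constants depend only on $n$ and $k$.

\begin{theorem}\label{thm:ci}
(a) In the range where all $d_\nu\ge2k-1$, the number $k!N_k$ is a polynomial in $d_1,\dots,d_c$ with integer coefficients. The difference $P_k-k!N_k$ has degree at most $n(k-1)$, is nonnegative, and is $O(\delta_0^{k-1})$.

(b) For all degree patterns, $k!N_k=\delta_0^k(1+O(1/d))$.
\end{theorem}

We first make the conditions on the equations linear. Let $\cW^\circ\to\cB$ parametrize $m$-dimensional subspaces $T_i\subset v_i^\perp$ for $i=1,\dots,k$. It is smooth of dimension $nk+km(c-1)=kc(m+1)$. Let $Z_i$ be the first order neighborhood of $x_i$ in $x_i+T_i$, a scheme of length $m+1$. The equations of $X$ vanish on $Z_i$ exactly when $x_i\in X$ and $T_i=T_{x_i}X$. So $k!N_k$ is the number of points of $\cW^\circ$ at which they vanish on every $Z_i$.

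Consider the chain
\[
Y_{2i-1}=Z_1\cup\dots\cup Z_{i-1}\cup\{x_i\},\qquad Y_{2i}=Z_1\cup\dots\cup Z_i,\qquad Y_0=\emptyset .
\]
Choose a smooth projective birational model $\cW$ of $\cW^\circ$ on which the $x_i$, $T_i$ and $Y_l$ extend to morphisms to $\PP^n$, to the Grassmann bundle of its tangent bundle, and to Hilbert schemes. The model does not depend on the degrees. Let $h_i=c_1(x_i^*\cO(1))$.

\begin{lemma}\label{lem:filtration}
There are vector bundles $K_i$ of rank $m+1$ on $\cW$ such that, whenever all $d_\nu\ge2k-1$,
\[
k!N_k=\int_\cW\prod_i\Theta_i,\qquad\Theta_i=\prod_\nu c_{m+1}\bigl(K_i\otimes x_i^*\cO(d_\nu)\bigr).
\]
Away from $\bigcup_{i'<i}\{x_i=x_{i'}\}$, one has $K_i\cong\cO\oplus T_i^*$. If every $K_i$ is replaced by $\cO\oplus T_i^*$, the integral becomes $P_k$.
\end{lemma}

\begin{proof}
For $l=2i-1$ and $l=2i$, the kernel of $\cO_{Y_l}\to\cO_{Y_{l-1}}$ is flat over $\cW$. It is killed generically by the ideal of the section $x_i$, hence everywhere. So it is a vector bundle on that section. Let $K_i$ be the sum of these two kernels. Where $x_i$ differs from all earlier points, $Y_{2i}=Y_{2i-2}\sqcup Z_i$, which gives $K_i\cong\cO\oplus T_i^*$. The bundle $E_\nu$ with fibers $H^0(\cO_{Y_{2k}}(d_\nu))$ has a filtration whose graded bundle is $\bigoplus_iK_i\otimes x_i^*\cO(d_\nu)$.

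The same filtration shows that the ideal of every fiber of $Y_{2k}$ contains $\prod_i\mathfrak m_{x_i}^2$. A product of $2k$ ideals generated by linear forms is $2k$-regular \cite[Thm.~3.1]{CH}. So forms of degree $d_\nu\ge2k-1$ generate $E_\nu$ everywhere, on both $\cW$ and $\cW^\circ$. A general section of $\bigoplus E_\nu$ thus has finitely many zeros, all reduced and all in the common open set. Their number is the top Chern number.

For the last claim, use $k$ independent general systems of equations, and restrict the $i$th to $Z_i$. The resulting bundle is also globally generated. Its zeros are the points of $B(X_1,\dots,X_k)$ for independent generic complete intersections $X_i$. By Theorem~\ref{thm:polar}, there are $P_k$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ci}]
(a) Polynomiality follows from Lemma~\ref{lem:filtration}, and nonnegativity from Theorem~\ref{thm:polar}. Let $\Theta_i^0$ be the class obtained from $\cO\oplus T_i^*$. It is a polynomial in the $d_\nu h_i$, divisible by $\prod_\nu(d_\nu h_i)=eh_i^c$. By the excision sequence for Chow groups,
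\[
\Theta_i=\Theta_i^0+\sum_{i'<i}\Theta_{ii'},
\]
where $\Theta_{ii'}$ is a polynomial in the $d_\nu h_i$ with coefficients supported on $\{x_i=x_{i'}\}$. These coefficients are annihilated by $h_i-h_{i'}$.

Expand $\prod\Theta_i$. The term $\prod\Theta_i^0$ gives $P_k$. Any other term defines a forest on $\{1,\dots,k\}$, with an edge for each factor $\Theta_{ii'}$. This forest has at most $k-1$ trees, and each tree has exactly one factor $\Theta_i^0$. Within a tree all the $h_i$ may be replaced by one class $h$, and $h^{n+1}=0$. So each tree contributes $e$ times monomials of degree at most $m$ in the $d_\nu$. The term therefore has degree at most $n(k-1)$ and size $O((ed^m)^{k-1})$.

(b) The coefficient of $\delta_0^k$ in $P_k$ is $1$, which gives the upper bound. For the lower bound we may assume $d\ge2k-1$. Call an equation \emph{large} if its degree is at least $2k-1$, and let $c'$ be the number of large equations. Let $Y$ be a very general intersection of the other equations. It has one of finitely many degree patterns, is irreducible of dimension $m'=m+c'$, and spans $\PP^n$.

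General points $x_1,\dots,x_k\in Y$ determine a unique point of $\cB$, and no $v_i$ is normal to $Y$. Indeed, these are open conditions. They hold for the Euclidean structure defined by a general quadric through $k$ independent points of $Y$ and a general center in their span.

Repeat the construction over this open subset of $Y^k$, with $T_i\subset v_i^\perp\cap T_{x_i}Y$ and only the large equations. The dimension is now $kc'(m+1)$, the zeros are distinct points of $B_k(X)$, and $h_i^{m'+1}=0$. As in (a),
\[
k!N_k\ge\int\prod_i\Theta_i^0-O\bigl((ed^m)^{k-1}\bigr).
\]
In the integral, the monomials not containing $\prod h_i^{m'}$ contribute $O((ed^m)^k/d)$. The remaining ones are evaluated on general fibers over $Y^k$, which are birational to products of Grassmannians $G(m,m'-1)$. The Thom--Porteous formula gives
\[
\int_{G(m,m'-1)}\ \prod_{\nu\text{ large}}c_m\bigl(T^*\otimes\cO(d_\nu h)\bigr)=h^m\,\eta_m(d_\nu:\nu\text{ large}).
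\]
So they contribute $\bigl(e\,\eta_m(d_\nu:\nu\text{ large})\bigr)^k=\delta_0^k(1+O(1/d))$.
\end{proof}

\section{Exact counts for curves and quadrics}\label{sec:exact}

\subsection{Curves}

\begin{theorem}\label{thm:curves}
Let $C$ be a generic complete intersection curve in $\PP^n$ with all $d_\nu\ge2$, of degree $e$ and genus $g$. For $3\le k\le n+1$, the number $N_k(C)$ is given by \eqref{eq:curves}.
\end{theorem}

The curve $C=V(f_1,\dots,f_{n-1})$ is smooth, irreducible and nondegenerate. It meets $H_\infty$ transversally in $e$ points with $|x|^2\neq0$. Any $n$ of them are independent, by the general position theorem \cite[III.1]{ACGH}. Consider the space $\PP^{n+1}$ of quadrics
\[
s=\alpha|x|^2-2x_0\,\beta\cdot x+\gamma x_0^2 .
\]
None of them contains $C$. Let $C_k$ be the $k$th symmetric product of $C$. Let $\cZ\subset C_k\times\PP^{n+1}$ be the scheme of pairs $(D,s)$ such that $2D\le\dv(s)$ and the map
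\begin{equation}\label{eq:map}
H^0(\cO_D(1))^*\oplus\CC s\to\CC^{n+1},\qquad\tau\mapsto\tau(x_0,x),\quad s\mapsto(\alpha,\beta),
\end{equation}
is not injective. Thus either $D$ is dependent, or $(\alpha,\beta)=\tau(x_0,x)$ for a functional $\tau$. The \emph{support} of a functional is the smallest subdivisor of $D$ through which it factors.

\begin{lemma}\label{lem:interior}
The points of $\cZ$ with $s\ne x_0^2$ are the bottleneck simplices, and they are reduced.
\end{lemma}

\begin{proof}
Take an irreducible family of triples $(f,D,s)$ with $(D,s)\in\cZ$ and $s\neq x_0^2$ that dominates the space of equations. We work at a general point of it, so that every variation $\dot f$ lifts. If $\alpha\ne0$, then $D\subset\CC^n$, and we put $\phi=s/\alpha=|x-z|^2-r$. If $\alpha=0$, we put $\phi=s/x_0$. In both cases $\dot\phi$ is linear.

\emph{The first variation.} Near a point $p$ of multiplicity $l$ in $D$, choose a linear local parameter $\sigma$, with $\sigma=x_0$ if $p\in H_\infty$. Along $C$ write $d\phi=\sum\mu_\nu\,df_\nu+\mu_0\,d\sigma$. The variation of $\phi|_C$ at fixed $\sigma$ is $\dot\phi-\sum\mu_\nu\dot f_\nu$. If $p$ is finite, $\phi|_C$ has a moving zero of order at least $2l$. If $p\in H_\infty$, it has a fixed zero of order at least $2l-1$. Either way,
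\begin{equation}\label{eq:variation}
\dot\phi=\textstyle\sum\mu_\nu\dot f_\nu\quad\text{on }D .
\end{equation}

At finite points $\mu_0$ vanishes on $D$. So for $\alpha\ne0$ the $\mu_\nu$ generate the ideal $\mathfrak m\subset\cO_D$ of the center $z$, because $d\phi=2(x-z)$. For $\alpha=0$ they have no common zero on $D$, because $\phi$ is a linear form not proportional to $x_0$.

Suppose that a functional $\tau\ne0$ kills every $\dot\phi$, and that its support $D'$ imposes independent conditions on quadrics. Since $d_\nu\ge2$, equation \eqref{eq:variation} shows that every $\mu_\nu$ vanishes on $D'$. We conclude:
\begin{equation}\label{eq:star}
\alpha\ne0\ \text{ and $D'$ is the reduced point $z$.}
\end{equation}

\emph{The divisor $D$ is independent.} Otherwise, let $\tau$ be the linear relation on a minimal dependent subdivisor $D'$. Then $D'$ is its support, and \eqref{eq:hilb} shows that $D'$ imposes independent conditions on quadrics. This contradicts \eqref{eq:star}. From now on, $\tau$ is the functional with $\tau(x_0,x)=(\alpha,\beta)$.

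\emph{We have $\alpha\ne0$.} Otherwise $\phi$ vanishes on $D$, so $0=\tau(\phi)=-2|\beta|^2$ throughout the family. Then $\tau(\dot\phi)=-2\beta\cdot\dot\beta=0$, which contradicts \eqref{eq:star}. We normalize $\alpha=1$.

\emph{We have $r\ne0$.} Otherwise $\tau(\dot\phi)=-\dot r=0$, so $z\in D$ by \eqref{eq:star}. If $\dot f$ vanishes at $z$, then $\dot z\in T_zC$, so $\dot\phi=-2\dot z\cdot(x-z)$ lies in a fixed line. For such $\dot f$, the right side of \eqref{eq:variation} ranges over all of $\mathfrak m^2$. If $z$ were simple in $D$, we would have $\dim\mathfrak m^2=k-1\ge2$. Hence $2z\le D$, and $|x(\sigma)-z|^2$ vanishes to order four at $z$. This means that $|x'(\sigma)|^2$ has a multiple zero there. Bertini's theorem, applied to the tangent direction map of $C\cap\CC^n$, excludes this for a general quadratic form.

\emph{The divisor $D$ is reduced and is the support of $\tau$.} Let $R=\dv(s)-\dv(s)_{\rm red}$ and let $D'$ be the support of $\tau$, so that $D'\le D\le R$. Fix $C$ and vary the Euclidean structure, as in Lemma~\ref{lem:good}. At a general member of any family of quadrics not containing $C$, tangent vectors vanish on $R$. If $D'\ne R$, then by \eqref{eq:hilb} the pairs $(s,z)$ with $z\in\langle D'\rangle$ form a set of dimension at most
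\[
(M-\deg D'-1)+(\deg D'-1)=M-2 .
\]
This set cannot dominate $\cE$. So $D'=D=R$, and $2R\le\dv(s)$ forces $R$ to be reduced.

Thus $(D,s)$ is a bottleneck simplex. Conversely, every bottleneck simplex gives a point of $\cZ$. Near it, $\cZ$ has the same equations as $B_k(C)$, which is reduced by Theorem~\ref{thm:finite}.
\end{proof}

\begin{lemma}\label{lem:infinity}
There are $\binom ek$ points of $\cZ$ with $s=x_0^2$, each of multiplicity $2^{\min(k,n)}$.
\end{lemma}

\begin{proof}
These are the divisors $D=p_1+\dots+p_k\le C\cap H_\infty$. Parametrize the branch at $p_i$ by $(\sigma,x(\sigma))$ with $|x(\sigma)|^2=1$ and $x(0)=p_i$, and set $\gamma=1$. On this branch $s=\alpha-2\sigma\,\beta\cdot x(\sigma)+\sigma^2$. To lowest order, the equations for a double zero are
\[
\sigma_i=\beta\cdot p_i,\qquad\alpha=(\beta\cdot p_i)^2 .
\]

For $k\le n$, the rank condition reads $(\alpha,\beta)=\sum\tau_i(\sigma_i,x(\sigma_i))$. To lowest order it gives $\beta=\sum\tau_ip_i$ and $\alpha=|\beta|^2$. Elimination leaves $k$ equations in $\tau\in\CC^k$, with initial forms $(\beta\cdot p_i)^2-|\beta|^2$. The Gram matrix $G$ of the $p_i$ is general with unit diagonal. A nonzero common root would give $\varepsilon^TG^{-1}\varepsilon=1$ for some sign vector $\varepsilon$. This fails for $G=I$, hence for general $G$. So the multiplicity is $2^k$.

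For $k=n+1$ the rank condition is empty. There remain $n$ equations in $\beta\in\CC^n$, with initial forms $(\beta\cdot p_i)^2-(\beta\cdot p_1)^2$. Let $\sum\kappa_ip_i=0$ be the relation among the $p_i$, in which all $\kappa_i\neq 0$. A nonzero common root would give $\sum\pm\kappa_i=0$. The points $p_i$ impose independent conditions on quadrics in $H_\infty$. So varying the quadratic form rescales the unit vectors $p_i$, and hence the $\kappa_i$, independently. Thus no such root exists, and the multiplicity is $2^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
Let $E$ and $E^{(2)}$ be the bundles on $C_k$ with fibers $H^0(\cO_D(1))$ and $H^0(\cO_{2D}(2))$. Let $h$ be the hyperplane class on $\PP^{n+1}$. By the two lemmas, $\cZ$ has the expected dimension zero. The Thom--Porteous formula for \eqref{eq:map} gives its length as
\[
\int c_{2k}(E^{(2)}\otimes\cO(h))\left[\frac1{c(E^*)(1-h)}\right]_{n+1-k}
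=\sum_{i=0}^{n+1-k}\int_{C_k}c_{k-i}(E^{(2)})\left[\frac{1}{c(E^*)}\right]_i .
\]

Let $y$ be the class of the divisors containing a fixed point, and let $\theta$ be the pullback of the theta class. For a line bundle of degree $e$, one has \cite[VIII.2]{ACGH}
\[
c(E)=(1-y)^{k-e+g-1}\exp\frac{\theta}{1-y},\qquad\int_{C_k}y^{k-p}\,\frac{\theta^p}{p!}=\binom gp .
\]
The doubling map $C_k\to C_{2k}$ pulls $y$ and $\theta$ back to $2y$ and $4\theta$. Hence
\[
c(E^{(2)})=(1-2y)^{2k-2e+g-1}\exp\frac{4\theta}{1-2y}.
\]
Mark the degree in $1/c(E^*)$ by a variable $u$. The $i$th summand is then the coefficient of $y^ku^i$ in
\[
(1-2y)^{2k-2e+g-1}(1+uy)^{e-k-g+1}\Bigl(1+\frac{4y}{1-2y}+\frac{uy}{1+uy}\Bigr)^g .
\]
The last bracket equals $(1+2y+2uy)/\bigl((1-2y)(1+uy)\bigr)$. Summing over $i$ and subtracting the contribution of Lemma~\ref{lem:infinity} gives \eqref{eq:curves}.
\end{proof}

\subsection{Quadrics}

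\begin{proposition}\label{prop:quadric}
A general quadric hypersurface in $\CC^n$ has $N_k=0$ for odd $k$, and
\[
N_{2p}=2^{p-1}\binom np\binom{n-p}{p-1}.
\]
\end{proposition}

\begin{proof}
In this proof, subscripts denote coordinates. After a rigid motion the quadric is $\sum x_l^2/a_l=1$, with distinct nonzero $a_l$. Each vertex $x$ satisfies $x_l-z_l=\mu x_l/a_l$ for a scalar $\mu$. For a second vertex $x'$ this gives
\[
|x-x'|^2=-2\mu\bigl(\textstyle\sum x_lx_l'/a_l-1\bigr).
\]
By symmetry, vertices with different values of $\mu$ have $|x-x'|^2=0$. Distinct vertices with the same value have $\mu=a_j$ and $z_j=0$ for some $j$, and they differ only in the sign of $x_j$. For each vertex $x$ we have $\sum_{x'}t_{x'}|x-x'|^2=2r\ne0$. So the vertices form $p$ such pairs, indexed by a set $J$, and $k=2p$.

Let $K=\{l:z_l\ne0\}$, which is disjoint from $J$. The pair $j$ has $x_l=a_lz_l/(a_l-a_j)$ for $l\ne j$. Its two vertices have equal weight $\tau_j/2$, and the center condition becomes
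\[
\sum_{j\in J}\frac{\tau_ja_j}{a_l-a_j}=0\qquad(l\in K).
\]
All minors of a Cauchy matrix are nonzero, so $|K|\le p-1$. Affine independence of the $p$ midpoints gives $|K|\ge p-1$.

The squared distance from $z$ to the pair $j$ is $\rho(a_j)$, where $\rho(\mu)=\mu-\mu\sum_{K}z_l^2/(a_l-\mu)$. These distances all equal $r$ exactly when
\[
\rho(\mu)-r=\prod_J(\mu-a_j)\Big/\prod_K(\mu-a_l).
\]
This identity determines $r$ and the $z_l^2$ for $l\in K$, and they are nonzero. The equation of the quadric then gives $x_j^2=a_j\rho'(a_j)\ne0$.

Conversely, take any $J$ and $K$ of these sizes and any signs of the $z_l$. The Cauchy matrix with the extra row $a_0=0$ shows that the vertices are independent and that all $\tau_j\neq0$. So each choice gives exactly one simplex.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
For a general plane curve of degree $d\ge2$, Theorem~\ref{thm:curves} gives
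\[
N_3=\tfrac16\,d(d-2)(d^4+5d^3-17d^2-49d+108).
\]
This is $12$ for cubics and $288$ for quartics. The value $288$ is the number found numerically for the quartic butterfly curve in \cite[\S5]{DEEGH}.

The polar bound is $P_3=(d^2+d)^3-4d^3$. It exceeds $6N_3$ by a polynomial of degree four, so the error term in Theorem~\ref{thm:ci}(a) cannot be improved in general. For $d=2$, the value $P_3=184$ is the known number of circles tangent to three general conics \cite{ET,BLOS}.
\end{example}

\begin{example}
A general intersection of two quadrics in $\CC^3$ has $e=4$ and $g=1$. Theorem~\ref{thm:curves} gives $N_3=144$ and $N_4=24$.
\end{example}

\begin{example}
For a general surface of degree $d$ in $\CC^3$,
\[
P_3=(d^3+d)^2(d^3+3d^2-2d)-8d^6,\qquad P_4=(d^3+d)^4-8d^8 .
\]
Theorem~\ref{thm:ci} gives $6N_3=d^9+3d^8+O(d^6)$ and $24N_4=d^{12}+4d^{10}+O(d^9)$.
\end{example}

\section{Conclusion}

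We have shown that bottleneck simplices are generically finite and nonsingular for all degree patterns, and we have determined their number asymptotically in every dimension and exactly for curves and quadrics. Two questions remain open here.

\medskip\noindent\textbf{Lower order terms.} Lemma~\ref{lem:filtration} expresses $N_k$ as an intersection number, but we do not evaluate the corrections $\Theta_{ii'}$ in dimension two or more. For $k=n+1$ this includes counting hypersurfaces with $n+1$ nodes in a special linear system. We also do not know the smallest degrees for which the polynomial gives the correct count.

\medskip\noindent\textbf{Real bottlenecks.} Our bounds apply to the geometric $k$-bottlenecks of a generic real complete intersection, but their sharpness is proved only over $\CC$. How many of the simplices can be real, and how many can have an empty circumscribed ball?

\end{document}
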